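\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{note}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RS}{\mathrm{RS}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Optimal Merging of MDS Codes\\ at Every Sub-Packetization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convertible code lets a storage system change the parameters of its erasure code without re-encoding all of its data. We study the merging of $\lambda$ codewords of a $[k+r,k]$ MDS code into one codeword of a $[\lambda k+s,\lambda k]$ MDS code, when each disk stores $\alpha$ field elements. We determine the minimum bandwidth cost for every $\alpha$. The lower bound needs neither linearity nor uniform downloads. It is attained by $\alpha$ interleaved copies of an ordinary Reed--Solomon code, with no piggybacks and with $\lambda$ and $s$ chosen after the data has been stored. Over large fields it is attained by every linear MDS code. In the range $r<s<k$, it follows that the minimum sub-packetization of a bandwidth-optimal code is $s/\gcd(r,s)$, which settles a question of Maturana and Rashmi and of Ramkumar et al. For several values of $s$, the minimum is the least common multiple of these numbers, where earlier constructions need their product. For $k\ge s+2$ we also determine the minimum sub-packetization over every fixed field, up to a factor of six. The case $\alpha=1$ gives access-optimal codes over all fields that the MDS conjecture allows.
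\end{abstract}

\begin{IEEEkeywords}
Distributed storage, convertible codes, Reed--Solomon codes, bandwidth cost, sub-packetization
\end{IEEEkeywords}

\section{Introduction}

Storage systems guard against failures by spreading the symbols of an erasure code over many disks. Failure rates drift over time, so it pays to change the code used for data that is already stored~\cite{heart}. Maturana and Rashmi~\cite{MR22} formalized such changes through \emph{convertible codes}. In the \emph{merge regime}, $\lambda\ge2$ codewords of an initial $[n^I=k+r,k]$ maximum distance separable (MDS) code become one codeword of a final $[n^F=\lambda k+s,\lambda k]$ MDS code. Our $k,r,s$ are usually written $k^I,r^I,r^F$. Two costs are attached to a conversion:
\begin{itemize}
\item[(a)] the \emph{access cost}, which counts the disks that are read or written;
\item[(b)] the \emph{bandwidth cost}, which counts the field elements that cross the network.
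\end{itemize}

For $s\le\min\{k,r\}$, an access-optimal conversion reads $\lambda s$ disks~\cite{MR22}. The field size needed for this was reduced in~\cite{CMR,Kong,GCT,SFG}. Ramkumar, Kong, Sai, Vajha and Krishnan~\cite{RKSVK} reached $q\ge\max\{n^I,n^F\}-1$ for all parameters. This is the least that the MDS conjecture allows, apart from exceptional cases in characteristic two.

To save bandwidth one uses vector codes, in which a disk stores $\alpha$ elements of $\F_q$. The number $\alpha$ is the \emph{sub-packetization}. Maturana and Rashmi~\cite{MR23} proved that the bandwidth cost is at least
\begin{equation}\label{eq:B0}
B_0(\alpha)=s\alpha+\lambda\Big(k\alpha-(k-s)^+\min\Big\{\alpha,\frac{r\alpha}{s}\Big\}\Big).
\end{equation}
A conversion that meets \eqref{eq:B0} is called \emph{bandwidth-optimal}. Scalar codes suffice unless $r<s<k$. In that range, \cite{MR23} meets the bound with $\alpha=s$ by piggybacking~\cite{RSR}, and asks for the least possible $\alpha$. Ramkumar et al.\ lowered $\alpha$ to $s/\gcd(r,s)$. They showed that this is optimal if all unchanged disks send equal amounts and all retired disks send everything, and they left the general case open~\cite[Secs.~V--VI]{RKSVK}. In both papers the piggybacks are designed for values of $s$ known at encoding time, and each additional value multiplies $\alpha$.

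More recently, Yang et al.~\cite{YCLT} combined bandwidth-optimal merging with optimal repair, using codes of exponential sub-packetization. Ge, Cai and Tang~\cite{GCT26} bounded the access cost of nonlinear scalar codes. Bandwidth in the split regime is treated in~\cite{SCR,WH}. To our knowledge, the optimal cost at a prescribed sub-packetization has not been determined, and unmodified Reed--Solomon (RS) codes were not known to be bandwidth-optimal for $r<s<k$.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|l|l|}\hline
Construction & $\alpha$ for one $s$ & $\alpha$ for a set $\mathcal S$ & Field size & Initial code\\\hline
\cite{MR23} & $s$ & $\prod_{s\in\mathcal S}s$ & that of the base code & piggybacked\\\hline
\cite{RKSVK} & $\alpha_s$ & $\prod_{s\in\mathcal S}\alpha_s$ & $q\ge n^F-1$ & piggybacked\\\hline
Theorem~\ref{thm:rs} & $\alpha_s$ & $\lcm_{s\in\mathcal S}\alpha_s$ & $q\ge\max\{n^I-1,k+1\}$, $q^\alpha>2\lambda k$ & interleaved RS\\\hline
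Theorem~\ref{thm:transfer} & $\alpha_s$ & $\lcm_{s\in\mathcal S}\alpha_s$ & $q\ge n^F-1$ & piggybacked\\\hline
Theorem~\ref{thm:any} & $\alpha_s$ & $\lcm_{s\in\mathcal S}\alpha_s$ & $q>s\alpha\binom{n^F}{s}$ & any linear MDS code\\\hline
\end{tabular}
\caption{Bandwidth-optimal codes for $r<s<k$, where $\alpha_s=s/\gcd(r,s)$. The sub-packetization in the last three rows is the least possible.}
\label{tab}
\end{table}

\subsection{Our Contributions}

For every $\alpha\ge1$, define
\begin{equation}\label{eq:B}
b=\min\Big\{\alpha,\Big\lfloor\frac{r\alpha}{s}\Big\rfloor\Big\},\qquad
R(\alpha)=k\alpha-(k-s)^+b,\qquad B(\alpha)=s\alpha+\lambda R(\alpha).
\end{equation}
We prove the following results; see also Table~\ref{tab}.
\begin{itemize}
\item[(1)] Every conversion costs at least $B(\alpha)$, whether or not it is linear (Theorem~\ref{thm:lower}). The proof adds an integrality step to the cut argument of~\cite{MR23}. Its equality case shows that the assumption made in~\cite{RKSVK} always holds.

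\item[(2)] An interleaved RS code attains $B(\alpha)$ for all $\lambda$ and $s$ that the field can accommodate (Theorem~\ref{thm:rs}). This is our main result. One code thus does the work of both the general access-optimal construction and the bandwidth-optimal construction of~\cite{RKSVK}. The final code can be chosen of the same type, so merges can be repeated. We deduce the exact minimum sub-packetization for any set of values of $s$, and we settle the exceptional fields for access cost (Corollaries~\ref{cor:lcm} and~\ref{cor:access}).

\item[(3)] A single code attains $B(\alpha)$ for all $\lambda$ and $s$ with disks that only forward stored elements (Theorem~\ref{thm:transfer}). Over a large field, every linear MDS code attains $B(\alpha)$ (Theorem~\ref{thm:any}).

\item[(4)] Over any fixed field $\F_q$, and for $r<s\le k-2$, the minimum sub-packetization of a bandwidth-optimal code is within absolute constant factors of
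\[
\frac{s}{\gcd(r,s)}+\frac{s}{\min\{r,s-r\}}\log_qk+\log_q(\lambda k)
\]
(Corollary~\ref{cor:field}).
\end{itemize}

The tools in Section~\ref{sec:tools} are adapted from~\cite{Kong,GCT,RKSVK}. The new ingredient is the download rule of Section~\ref{sec:rs}, which makes $r$ parities of $\alpha$ RS codewords serve as $s$ parities of $b$ other RS codewords. Partial downloads from unmodified RS codes were used earlier for repair~\cite{GW} and for fractional decoding~\cite{TYB}.

\subsection{Notation}
We write $[a:a']$ for the set of integers from $a$ to $a'$, $[a]=[1:a]$, and $x^+=\max\{x,0\}$. The polynomials of degree less than $d$ over a field $\F$ form the space $\F[x]_{<d}$. Contents of disks are row vectors. Throughout, $k,\lambda\ge2$ and $r,s\ge1$.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes the model and collects the tools. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:rs} attains it with RS codes. Section~\ref{sec:more} gives the two constructions in item (3). Section~\ref{sec:field} treats fixed fields, and Section~\ref{sec:concl} lists what remains open.

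\section{Preliminaries}\label{sec:prelim}

\subsection{Conversions and Their Cost}

An $[n,k,\alpha]$ \emph{MDS code} is a set of $q^{k\alpha}$ words in $(\F_q^\alpha)^n$ in which any $k$ symbols determine the word. Equivalently, any $k$ symbols take each possible value exactly once. The entries of a symbol are its \emph{sub-symbols}. We assume linearity only where we say so.

\begin{defn}
Let $\mathcal C^I$ and $\mathcal C^F$ be $[n^I,k,\alpha]$ and $[n^F,\lambda k,\alpha]$ MDS codes. A \emph{conversion} is a bijection $(\mathcal C^I)^\lambda\to\mathcal C^F$ carried out as follows. Each of the $\lambda n^I$ initial disks is either \emph{unchanged}, in which case its content is a designated symbol of the final codeword, or \emph{retired}. Each initial disk $d$ sends a fixed number $\beta_d$ of elements of $\F_q$, computed from its own content, to a coordinator. From these the coordinator computes the other final symbols and sends them to \emph{new} disks. The \emph{cost} is $\sum_d\beta_d$ plus $\alpha$ times the number of new disks.
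\end{defn}

This is the coordinator model of~\cite{MR23,RKSVK}. A conversion is \emph{by transfer} if every disk sends only sub-symbols that it stores.

Two codes are \emph{equivalent} if they differ by an invertible $\F_q$-linear map on each symbol. Replacing the initial code by an equivalent one does not affect the achievable cost. A disk applies its map before computing its message, and the maps of the unchanged disks are absorbed into the definition of the final code.

\subsection{Reed--Solomon Codes and Syndromes}\label{sec:tools}

Let $Z=\{z_1,\dots,z_k\}\subseteq\F$ and $Y=\{y_1,\dots,y_r\}\subseteq\F\cup\{\infty\}$ be disjoint. If $\infty\in Y$, we take $y_1=\infty$. For $h\in\F[x]_{<r}$, let $h(\infty)$ be the coefficient of $x^{r-1}$. The code $\RS^\alpha_\F(Z,Y)$ consists of the words $(c_1,\dots,c_k,p_1,\dots,p_r)\in(\F^\alpha)^{k+r}$ with
\begin{equation}\label{eq:check}
\sum_{t=1}^kh(z_t)c_t+\sum_{i=1}^rh(y_i)p_i=0\qquad\text{for all }h\in\F[x]_{<r}.
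\end{equation}
We call the $c_t$ \emph{data} and the $p_i$ \emph{parities}. This MDS code is $\alpha$ interleaved copies of a scalar code. Up to equivalence, the scalar codes of this form are the generalized RS codes, including the doubly-extended ones~\cite{Roth}. If $L_1,\dots,L_r$ is the basis of $\F[x]_{<r}$ with $L_i(y_{i'})=\delta_{ii'}$, then
\begin{equation}\label{eq:parity}
p_i=-\sum_{t=1}^kL_i(z_t)c_t .
\end{equation}

We call $Z$ \emph{geometric} if $z_t=\gamma^{t-1}$ for a primitive element $\gamma$ of $\F$. The \emph{syndromes} of a tuple $x=(x_1,\dots,x_k)$ are
\[
\sigma_i(x)=\sum_{t=1}^kz_t^i\,x_t,\qquad i\in[0:s-1].
\]

\begin{lem}\label{lem:puncture}
Let $s\le r$ and $f(x)=\prod_{i>s}(x-y_i)$. For a codeword of $\RS^\alpha_\F(Z,Y)$, the syndromes of $(f(z_t)c_t)_{t\in[k]}$ are linear functions of $p_1,\dots,p_s$. Moreover, $f(z_t)\neq0$ for all $t$.
\end{lem}
\begin{IEEEproof}
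Take $h=x^if$ in \eqref{eq:check}, and recall that $Z\cap Y=\emptyset$.
\end{IEEEproof}

\begin{lem}\label{lem:merge}
Let $\F\subseteq\K$ be finite fields with $n^F\le|\K|+1$, and let $Z\subseteq\F$ have size $k$. Assume that
\begin{itemize}
\item[(a)] $Z$ is geometric in $\F$ and $\lambda\le\big\lfloor\frac{|\F|-1}{k}\big\rfloor\frac{|\K|-1}{|\F|-1}$, or
\item[(b)] $\lambda\le|\K|/|\F|$.
\end{itemize}
Then there are sets $Z',Y'$ of sizes $\lambda k$ and $s$ with the following property. For all $a\ge1$ and $x^1,\dots,x^\lambda\in(\K^a)^k$, the parities of the codeword of $\RS^a_\K(Z',Y')$ with data $(x^1,\dots,x^\lambda)$ are linear functions of the syndromes $\sigma_i(x^\ell)$. In case (a) with $\K=\F$, the set $Z'$ is geometric.
\end{lem}
\begin{IEEEproof}
We choose invertible affine maps $\varphi_1,\dots,\varphi_\lambda$ of $\K$ such that the sets $\varphi_\ell(Z)$ are disjoint. In case (a), use maps $x\mapsto\omega\gamma^{jk}x$, where $0\le j<\lfloor(|\F|-1)/k\rfloor$ and $\omega$ runs over coset representatives of $\F^*$ in $\K^*$. If $\K=\F$, take $\omega=1$ and $j\in[0:\lambda-1]$. In case (b), use translations by elements of distinct additive cosets of $\F$.

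Let $Z'=\bigcup_\ell\varphi_\ell(Z)$, and let $Y'$ be any $s$ other points of $\K\cup\{\infty\}$. By \eqref{eq:parity}, each parity has the form $-\sum_\ell\sum_t L(\varphi_\ell(z_t))x_t^\ell$ with $\deg L<s$. Expanding $L\circ\varphi_\ell$ in powers of $x$ writes it in terms of the syndromes.
\end{IEEEproof}

Since $\lfloor y\rfloor\ge y/2$ for $y\ge1$, the hypotheses of Lemma~\ref{lem:merge} hold whenever $Z$ is geometric, $s\le\lambda k$ and $|\K|>2\lambda k$.

We also use the \emph{piggybacking principle}~\cite{RSR}. Suppose that the symbols are divided into ordered layers, each encoded by a systematic MDS code. If functions of the data in earlier layers are added to the parities of each layer, the code remains MDS, because the layers can be decoded in order.

\section{A Lower Bound for Every Sub-Packetization}\label{sec:lower}

\begin{thm}\label{thm:lower}
Every conversion has cost at least $B(\alpha)$. If $r<s<k$ and the conversion is bandwidth-optimal, then $s\mid r\alpha$. In that case each initial codeword has exactly $k$ unchanged disks, each of them sends $\alpha-b$ elements, and each retired disk sends $\alpha$ elements.
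\end{thm}
\begin{IEEEproof}
We may assume that $\beta_d\le\alpha$ for all $d$, since otherwise sending the content of $d$ would be strictly cheaper. For a set $T$ of disks, write $\beta(T)=\sum_{d\in T}\beta_d$.

Consider one initial codeword, with $u$ unchanged disks and set $W$ of retired disks. Any $k+1\le\lambda k$ final symbols take all possible values, whereas $k+1$ symbols of one initial codeword do not. Hence $u\le k$. So there are at least $s$ new disks, and there are exactly $s$ only if $u=k$ for every initial codeword. It remains to show that the disks of this codeword send at least $R(\alpha)$ elements.

Let $T$ consist of the $\min\{s,u\}$ unchanged disks of this codeword with the smallest values $\beta_d$. Fix the other $\lambda-1$ codewords. The messages from $T\cup W$, together with the contents of the other $u-|T|$ unchanged disks, determine everything that the coordinator receives. They therefore determine all final symbols outside $T$. There are at least $\lambda k$ of those, so they determine the final codeword, and hence our initial codeword. Counting gives
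\begin{equation}\label{eq:cut}
\beta(T)+\beta(W)\ge(k-u+|T|)\alpha .
\end{equation}
If $u\le s$, the right side is $k\alpha\ge R(\alpha)$.

Let $u>s$. Since $\beta(W)\le(k+r-u)\alpha$, inequality \eqref{eq:cut} gives $\beta(T)\ge(s-r)\alpha$. The $\beta_d$ are nonnegative integers, so some disk of $T$ sends at least $\lceil(s-r)\alpha/s\rceil^+=\alpha-b$ elements. By the choice of $T$, so does each of the other $u-s$ unchanged disks. The total is at least
\begin{equation}\label{eq:total}
(k-u+s)\alpha+(u-s)(\alpha-b)=k\alpha-(u-s)b\ge R(\alpha).
\end{equation}

Now let $r<s<k$. Then $B(\alpha)-B_0(\alpha)=\lambda(k-s)(r\alpha/s-b)$, so cost $B_0(\alpha)$ forces $sb=r\alpha$. It also forces $u=k$ and equality throughout. Thus the $k-s\ge1$ unchanged disks outside $T$ send exactly $\alpha-b$ elements each, and the disks of $T$ send at most that many. Since $\beta(T)\ge(s-r)\alpha=s(\alpha-b)$, they too send exactly $\alpha-b$. Equality in \eqref{eq:cut} now gives $\beta(W)=r\alpha$.
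\end{IEEEproof}

\section{Optimal Conversion of Reed--Solomon Codes}\label{sec:rs}

By Lemma~\ref{lem:merge}, the coordinator needs $s$ syndromes of each initial codeword. When $s>r$, the parities supply only $r$. We get around this by choosing a different basis on each data disk. The disk sends $\alpha-b$ of its new coordinates, and the parities then reveal $s$ syndromes of the other $b$.

\subsection{A Polynomial Matrix}

\begin{lem}\label{lem:matrix}
Let $r<s\le q$, $b\ge1$ and $sb\le r\alpha$. There is an explicit $b\times\alpha$ matrix $M(x)$ over $\F_q[x]$, with columns $m_0,\dots,m_{\alpha-1}$, such that
\begin{equation}\label{eq:span}
\operatorname{span}_{\F_q}\{h\,m_j: h\in\F_q[x]_{<r},\ j\in[0:\alpha-1]\}=(\F_q[x]_{<s})^b .
\end{equation}
In particular, $M(z)$ has rank $b$ for every $z\in\F_q$.
\end{lem}
\begin{IEEEproof}
Choose distinct $\theta_0,\dots,\theta_{s-1}\in\F_q$, and let $e_0,\dots,e_{b-1}$ be the standard basis of $\F_q^b$. For $j\in[0:\alpha-1]$, let $E_j\subseteq[0:s-1]$ be the set of residues modulo $s$ of $[jr:jr+r-1]$, so that $|E_j|=r$. Put
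\[
I_j=[jr:jr+r-1]\cap[0:sb-1],\qquad
u_j=\sum_{v:\ I_j\cap[vs:vs+s-1]\ne\emptyset}e_v,\qquad
m_j=u_j\prod_{a\notin E_j}(x-\theta_a).
\]
The entries of $m_j$ have degree at most $s-r$, so the left side of \eqref{eq:span} is contained in the right side.

For the other inclusion, fix $a\in[0:s-1]$ and let $\pi_a=\prod_{a'\ne a}(x-\theta_{a'})$. If $a\in E_j$, then $\pi_au_j=h\,m_j$ for a polynomial $h$ of degree $r-1$. Because $sb\le r\alpha$, the intervals $I_j$ partition $[0:sb-1]$. For $v\in[0:b-1]$, let $I_{j(v)}$ be the one containing $vs+a$. Then $a\in E_{j(v)}$, so $\pi_au_{j(v)}$ lies in the span.

Let $U$ be the $b\times b$ matrix whose $v$-th row is $u_{j(v)}$. Each interval has fewer than $s$ elements, so $U$ is tridiagonal with ones on the diagonal. Suppose that $U(v,v+1)$ and $U(v+1,v)$ are both nonzero. Then $I_{j(v)}$ and $I_{j(v+1)}$ both contain $(v+1)s$, so they coincide. This interval would contain both $vs+a$ and $(v+1)s+a$, which is impossible. Hence only the identity permutation contributes to $\det U$, and $\det U=1$.

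Thus every $\pi_ae_v$ lies in the span. The $\pi_a$ form a basis of $\F_q[x]_{<s}$, which proves \eqref{eq:span}. Finally, evaluating \eqref{eq:span} at $z$ shows that the columns of $M(z)$ span $\F_q^b$.
\end{IEEEproof}

\subsection{Conversion Procedure}

\begin{thm}\label{thm:rs}
Let $\mathcal C^I$ be equivalent to $\RS^\alpha_{\F_q}(Z,Y)$, and let $n^F\le q^\alpha+1$. Assume that
\begin{itemize}
\item[(a)] $Z$ is geometric and $\lambda\le\big\lfloor\frac{q-1}{k}\big\rfloor\frac{q^\alpha-1}{q-1}$, or
\item[(b)] $Z$ is arbitrary and $\lambda\le q^{\alpha-1}$.
\end{itemize}
Then $\mathcal C^I$ has a linear conversion of cost $B(\alpha)$ to a linear MDS code $\mathcal C^F$. If $Z$ is geometric and $\lambda k+\max\{s,2\}\le q+1$, then $\mathcal C^F$ can be taken equivalent to $\RS^\alpha_{\F_q}(Z',Y')$ with $Z'$ geometric.
\end{thm}
\begin{IEEEproof}
We may take $\mathcal C^I=\RS^\alpha_{\F_q}(Z,Y)$. The data disks will be unchanged and the parity disks retired.

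\emph{Step 1: obtaining the syndromes.} We find invertible $\alpha\times\alpha$ matrices $T_1,\dots,T_k$ such that $R(\alpha)$ elements from a codeword determine, linearly, the syndromes of $x=(c_1T_1,\dots,c_kT_k)$.

If $s\ge k$ or $b=0$, then $R(\alpha)=k\alpha$, and we download all the data. If $s<k$ and $s\le r$, then $R(\alpha)=s\alpha$. We download $p_1,\dots,p_s$ and use Lemma~\ref{lem:puncture}, with $T_t=f(z_t)I$.

In the remaining case, $r<s<k\le q$ and $1\le b<\alpha$. Let $M(x)$ be as in Lemma~\ref{lem:matrix}. Complete $M(z_t)$ to an invertible matrix by $\alpha-b$ further rows $N_t$, and let $T_t$ be the inverse of that matrix. Then
\[
c_t=v_tM(z_t)+w_tN_t,\qquad x_t=c_tT_t=(v_t,w_t)\in\F_q^b\times\F_q^{\alpha-b}.
\]
Data disk $t$ sends $w_t$. Define a linear functional on $(\F_q[x]_{<s})^b$ by
\[
\Lambda(g)=\sum_{t=1}^kv_t\cdot g(z_t).
\]
By \eqref{eq:parity}, sub-symbol $j$ of parity $i$ is
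\[
p_{i,j}=-\Lambda(L_im_j)-\sum_{t=1}^kL_i(z_t)\,(w_tN_t)_j .
\]
The coordinator knows the last sum, so downloading $p_{i,j}$ reveals $\Lambda(L_im_j)$. By \eqref{eq:span}, some $sb$ of the vectors $L_im_j$ form a basis of $(\F_q[x]_{<s})^b$. The coordinator downloads the corresponding $sb$ sub-symbols and thereby learns $\Lambda$.

Evaluating $\Lambda$ at the vectors $x^ie_0,\dots,x^ie_{b-1}$ gives $\sum_tz_t^iv_t$ for every $i<s$. The sums $\sum_tz_t^iw_t$ are computed directly. These are the syndromes of $x$, and the download is $k(\alpha-b)+sb=R(\alpha)$.

\emph{Step 2: merging.} Identify $\F_q^\alpha$ with $\K=\F_{q^\alpha}$ by an $\F_q$-linear map. This respects syndromes, because $Z\subseteq\F_q$. Apply Lemma~\ref{lem:merge} with $\F=\F_q$ and $a=1$ to the tuples $x^1,\dots,x^\lambda$ from Step~1. The coordinator obtains the $s$ parities of an RS codeword over $\K$ with data $(c^\ell_tT_t)_{\ell,t}$ and writes them to the new disks. The $T_t$ are invertible, so these parities and the unchanged symbols $c_t^\ell$ form a codeword of a linear MDS code. The cost is $\lambda R(\alpha)+s\alpha$.

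For the last assertion, apply Lemma~\ref{lem:merge}(a) with $\K=\F=\F_q$ and $a=\alpha$ instead.
\end{IEEEproof}

\begin{example}
Let $k=8$, $r=2$, $s=3$ and $\alpha=3$, so that $b=2$. Take $\theta_0,\theta_1,\theta_2$ outside $Z$. Lemma~\ref{lem:matrix} gives
\[
M(x)=\begin{bmatrix}x-\theta_2&x-\theta_1&0\\0&x-\theta_1&x-\theta_0\end{bmatrix}.
\]
Each data disk can send the single element
\[
w_t=\frac{c_{t,0}}{z_t-\theta_2}-\frac{c_{t,1}}{z_t-\theta_1}+\frac{c_{t,2}}{z_t-\theta_0},
\]
since this form vanishes on the rows of $M(z_t)$. The two parity disks send all six of their sub-symbols. The download per codeword is $14$, against $24$ for re-encoding.
\end{example}

\begin{note}
A disk in a scalar RS system holds many symbols, so $\alpha$ can be chosen at conversion time by grouping them. Part (b) then applies to any such system, whatever its evaluation points. The matrices $T_t$ enter the definition of the final code, but no stored data is rewritten. The last assertion of the theorem allows a sequence of merges, each at optimal cost.
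\end{note}

\subsection{Consequences for Sub-Packetization and Field Size}

\begin{cor}\label{cor:lcm}
Let $\mathcal S$ be a nonempty set of integers strictly between $r$ and $k$, and let $q\ge\lambda k+\max\mathcal S-1$. There is an initial code with sub-packetization $\alpha$ that has a bandwidth-optimal conversion for every $s\in\mathcal S$ if and only if $\alpha$ is a multiple of
\[
\lcm\Big\{\frac{s}{\gcd(r,s)}:s\in\mathcal S\Big\}.
\]
The condition is necessary for every $q$.
\end{cor}
\begin{IEEEproof}
The condition says that $s\mid r\alpha$, that is, $B(\alpha)=B_0(\alpha)$, for all $s\in\mathcal S$. Apply Theorem~\ref{thm:lower}, and Theorem~\ref{thm:rs} with $Z$ geometric.
\end{IEEEproof}

For $r=2$ and $\mathcal S=\{3,4,5,6\}$, the minimum is $30$. The constructions of~\cite{RKSVK} and~\cite{MR23} need $90$ and $360$.

Next let $\alpha=1$. Call a pair $(n,\kappa)$ with $2\le\kappa\le n-2$ \emph{admissible} if $n\le q+1$, or if $q$ is even, $n=q+2$ and $\kappa\in\{3,n-3\}$. Linear $[n,\kappa]$ MDS codes exist for all admissible pairs, and the MDS conjecture asserts that they exist for no others. For even $q$, we use two standard facts~\cite[Ch.~11]{MS}. The matrix whose columns are $(1,x,x^2)^\top$ for $x\in\F_q^*$, together with the three unit vectors, is a parity-check matrix of an MDS code. Also, the $[q+1,3]$ doubly-extended RS code extends to a $[q+2,3]$ MDS code.

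\begin{cor}\label{cor:access}
Let $2\le s\le\min\{k,r\}$. If $(n^I,k)$ and $(n^F,\lambda k)$ are admissible, then there is a linear scalar conversion over $\F_q$ that reads $\lambda s$ disks and writes $s$ disks.
\end{cor}
\begin{IEEEproof}
If $s=k$, re-encoding suffices. So let $k>s$.

Suppose that $n^I\le q+1$, and take $Z$ geometric. If $n^F\le q+1$, the conversion of Theorem~\ref{thm:rs} reads $s$ disks per codeword. If $n^F=q+2$, then $s=3$ and $\lambda k=q-1$, so the points $\gamma^{(\ell-1)k}z_t$ exhaust $\F_q^*$. Obtain the syndromes by Lemma~\ref{lem:puncture}, and write $\sum_\ell\gamma^{(\ell-1)ki}\sigma_i(x^\ell)$, $i=0,1,2$, to the new disks. The final code is MDS by the first fact.

Suppose that $n^I=q+2$. If $r=3$, then $k=q-1\ge3$ and $n^F\ge2q>q+2$, which is not admissible. Hence $k=3$ and $s=2$, and so $8\le n^F\le q+1$. By the second fact, a $[q+1,3]$ code $\RS^1_{\F_q}(Z,Y)$ with $Z$ geometric extends to a $[q+2,3]$ MDS code. Use this extension as the initial code, and apply Theorem~\ref{thm:rs} while ignoring the extra disk.
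\end{IEEEproof}

The cases $\max\{n^I,n^F\}\le q+1$ and $r=s=3$ of Corollary~\ref{cor:access} are due to~\cite[Sec.~IV]{RKSVK}.

\section{Two Further Constructions}\label{sec:more}

\subsection{Conversion by Transfer}

In Theorem~\ref{thm:rs}, a data disk may read more than it sends. This can be avoided if we are free to design the initial code. The next construction refines the recursive piggybacking of~\cite{MR23} by reusing storage positions as $s$ grows. Staircase codes for secret sharing~\cite{HLKB,BE} have a similar nested structure.

\begin{thm}\label{thm:transfer}
Let $q\ge\max\{n^I-1,2k+1\}$ and $\alpha\ge1$. There is one linear $[n^I,k,\alpha]$ MDS code that has a conversion by transfer of cost $B(\alpha)$ for all $\lambda,s$ with $\lambda k+\max\{s,2\}\le q+1$.
\end{thm}
\begin{IEEEproof}
Let $S=\max\{r,k-1\}$, and take a base code $\RS^1_{\F_q}(Z,Y)$ with $Z$ geometric and $|Y|=S$. Layer $v\in[\alpha]$ consists of the $v$-th sub-symbols of the data disks. Let $P(v,u)$ be its $u$-th parity in the base code. For $s\in[S]$, write $b_s$ for the value of $b$ in \eqref{eq:B}, and let $D_s=[b_s]\times[s]$. The sequence $b_s$ is nonincreasing, and $|D_s|\le r\alpha$.

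\emph{Initial code.} Call the $r\alpha$ positions on the parity disks \emph{slots}. We assign a slot to each pair in $\bigcup_sD_s$ so that the assignment is injective on every $D_s$. A pair $(v,u)$ with $u\le r$ gets position $v$ of disk $u$. For $s=r+1,\dots,S$ in turn, the pairs in $[b_s]\times\{s\}$ get distinct slots not used by $[b_s]\times[s-1]\subseteq D_{s-1}$. This is possible because $|D_s|\le r\alpha$. Each slot stores the sum of the values $P(v,u)$ over the pairs assigned to it.

Suppose that distinct pairs $(v,u)$ and $(v',u')$ share a slot, with $u\le u'$. Since $(v',u')\in D_{u'}$, injectivity gives $(v,u)\notin D_{u'}$. Hence
\begin{equation}\label{eq:order}
v>b_{u'}\ge v'.
\end{equation}
So position $v$ of disk $u$ stores $P(v,u)$ plus a function of the layers below $v$. The code is MDS by the piggybacking principle.

\emph{Conversion.} For $s\ge k$ we re-encode. For $s<k$, download the data in the layers above $b_s$ and the slots assigned to $D_s$. This is $k(\alpha-b_s)+sb_s=R(\alpha)$ sub-symbols per codeword.

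Let $(v,u)\in D_s$, and let $(v',u')$ be another pair in the same slot. If $u'\le s$, then $v'>b_s$ by injectivity on $D_s$, so the coordinator can subtract $P(v',u')$. If $u'>s$, then $v'<v$ by \eqref{eq:order}. Thus, for every layer $v\le b_s$, the coordinator obtains $P(v,1),\dots,P(v,s)$ up to added linear functions of lower layers. For the layers $v>b_s$ it computes them exactly.

Lemmas~\ref{lem:puncture} and~\ref{lem:merge} give a linear map from the first $s$ parities of $\lambda$ base codewords to the parities of a scalar $[n^F,\lambda k]$ MDS code with the same data. Apply this map, layer by layer, to the values obtained. Each layer receives its correct parities plus functions of lower layers, so the final code is MDS by the piggybacking principle.
\end{IEEEproof}

\subsection{Arbitrary Linear MDS Codes}

We use Rado's theorem~\cite{Rado} in the following form. If subspaces $U_1,\dots,U_N$ satisfy $\dim\sum_{i\in J}U_i\ge|J|$ for all $J\subseteq[N]$, then there are linearly independent vectors $u_i\in U_i$. Recall also that a nonzero polynomial of total degree less than $q$ does not vanish everywhere on $\F_q$.

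\begin{thm}\label{thm:any}
If $q>s\alpha\binom{n^F}{s}$, then every linear $[n^I,k,\alpha]$ MDS code over $\F_q$ has a linear conversion of cost $B(\alpha)$.
\end{thm}
\begin{IEEEproof}
Re-encoding suffices unless $s<k$ and $b\ge1$. List the parity sub-symbols disk by disk, and write the first $sb$ of them as $\sum_tc_tG_t$, where $G_t$ is an $\alpha\times sb$ matrix. By the MDS property, the block of the parity matrix joining any $j$ data disks to any $j$ parity disks is invertible. Hence, for $T\subseteq[k]$, the matrices $G_t$, $t\in T$, stack to a matrix of rank $\min\{|T|\alpha,sb\}$. This is at least $|T|b$ when $|T|\le s$.

Fix $T$ with $|T|=s$. Apply Rado's theorem to the row spaces of the $G_t$, $t\in T$, each repeated $b$ times. It yields $b\times\alpha$ matrices $M_t$ such that the matrices $M_tG_t$ stack to an invertible matrix. So the determinant of this stack is a nonzero polynomial of degree $sb$ in the entries of the $M_t$. The product of these determinants over all $T$ has degree less than $q$. We can therefore fix $M_1,\dots,M_k$ so that any $s$ of the matrices $A_t=M_tG_t$ stack to an invertible matrix. In particular, each $M_t$ has rank $b$.

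Write $c_t=v_tM_t+w_tN_t$ as in Theorem~\ref{thm:rs}. From each codeword, download all the $w_t$ and the first $sb$ parity sub-symbols. These $R(\alpha)$ elements reveal $\xi^\ell=\sum_tv_t^\ell A_t$.

The final code has two layers. The vectors $w_t^\ell$ are encoded by an interleaved $[n^F,\lambda k]$ RS code. The parities of the vectors $v_t^\ell$ are the $s$ blocks of length $b$ of $\sum_\ell\xi^\ell D_\ell$, where the $D_\ell$ are $sb\times sb$ matrices. This layer is MDS provided that any $s$ matrices, chosen among the $\lambda k$ matrices $A_tD_\ell$ and the $s$ block rows of $I_{sb}$, stack to an invertible matrix.

Fix such a choice. For each $\ell$, the chosen $A_t$ stack to a matrix of full row rank, so a suitable $D_\ell$ maps them to any prescribed block rows. We can thus make the whole stack a row permutation of $I_{sb}$. Its determinant is therefore a nonzero polynomial of degree at most $sb$ in the entries of the $D_\ell$. The product over all $\binom{n^F}{s}$ choices has degree less than $q$, so suitable $D_\ell$ exist.
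\end{IEEEproof}

Interleaving $e$ copies of an $\F_q$-linear MDS code gives an $\F_{q^e}$-linear MDS code. Hence every linear MDS code, over any field, has a bandwidth-optimal conversion after enough interleaving.

\section{Sub-Packetization Over a Fixed Field}\label{sec:field}

Corollary~\ref{cor:lcm} assumes that the field is large enough. We now let $q$ be arbitrary, for instance $q=2$. Throughout this section, $r<s<k$ and $s\mid r\alpha$. Put
\[
m=\min\{b,\alpha-b\}=\frac{\min\{r,s-r\}}{s}\,\alpha .
\]

We need a classical bound. An MDS code over an alphabet of size $Q$, linear or not, with dimension $\kappa\ge2$ and redundancy $\rho\ge2$ satisfies
\begin{equation}\label{eq:bush}
Q\ge\max\{\kappa,\rho\}+1 .
\end{equation}
Indeed, puncturing to redundancy two and packing spheres gives $1+(\kappa+2)(Q-1)\le Q^2$. Shortening to dimension two and counting the codewords that agree somewhere with a given one gives $1+(\rho+2)(Q-1)\le Q^2$.

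\begin{thm}\label{thm:necessary}
If a bandwidth-optimal conversion exists, then there are MDS codes of length $k$ and dimension $k-s$ over alphabets of both sizes $q^b$ and $q^{\alpha-b}$. If moreover $k\ge s+2$, then $q^m\ge k/2+1$ and $q^\alpha\ge\lambda k+1$.
\end{thm}
\begin{IEEEproof}
We use the equality case of Theorem~\ref{thm:lower}. Fix all initial codewords but one. The content $c$ of its $k$ unchanged disks ranges over all of $(\F_q^\alpha)^k$. Let $\Phi(c)\in(\F_q^\alpha)^s$ be the content of the new disks. The message of unchanged disk $t$ partitions $\F_q^\alpha$ into at most $q^{\alpha-b}$ cells. For a tuple $w$ of messages, let $X_w$ be the product of the corresponding $k$ cells. Two facts hold.
\begin{itemize}
\item[(i)] If $c\ne c'$ and $\Phi(c)=\Phi(c')$, then $c$ and $c'$ differ in more than $s$ positions. This is because $\mathcal C^F$ has minimum distance $s+1$.
\item[(ii)] The map $\Phi$ takes at most $q^{sb}$ values on $X_w$. This is because the retired disks send $r\alpha=sb$ elements.
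\end{itemize}

By (i), $\Phi$ is injective when only $s$ given positions vary. By (ii), the sizes of any $s$ cells on distinct disks therefore have product at most $q^{sb}$. The largest cell of each disk has size at least $q^b$, so it has size exactly $q^b$. Hence each disk has $q^{\alpha-b}$ cells, all of size $q^b$. It follows that $|\Phi(X_w)|=q^{sb}$, and that all these values are attained by varying any $s$ positions of a point of $X_w$ within $X_w$.

Some level set of $\Phi$ in $X_w$ has at least $q^{(k-s)b}$ elements. By (i), it is an MDS code over an alphabet of size $q^b$.

For the second code, let $w\ne w'$ agree outside a set $T$ of $s$ positions, and suppose that $\Phi(c)\in\Phi(X_{w'})$ for some $c\in X_w$. The points of $X_{w'}$ that agree with $c$ outside $T$ attain all of $\Phi(X_{w'})$. One of them therefore has the value $\Phi(c)$, contradicting (i). So, for each $y\in(\F_q^\alpha)^s$, the set $\{w:y\in\Phi(X_w)\}$ has minimum distance greater than $s$. The average size of these sets is
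\[
q^{k(\alpha-b)}\,q^{sb}\,q^{-s\alpha}=q^{(k-s)(\alpha-b)} .
\]
One of them is thus an MDS code over an alphabet of size $q^{\alpha-b}$.

The inequalities follow by applying \eqref{eq:bush} to these two codes and to $\mathcal C^F$.
\end{IEEEproof}

\begin{thm}\label{thm:sufficient}
If $q^m\ge k+s-1$ and $q^{\max\{m,\alpha/4\}}>2\lambda k$, then there is a linear bandwidth-optimal conversion by transfer.
\end{thm}
\begin{IEEEproof}
Let $d=\lfloor\alpha/(2m)\rfloor$. Since $m\le\alpha/2$, we have $\max\{m,\alpha/4\}\le dm\le\alpha-dm$. Put
\[
\F=\F_{q^m},\qquad \K_1=\F_{q^{dm}},\qquad \K_2=\F_{q^{\alpha-dm}},
\]
so that $|\K_2|\ge|\K_1|>2\lambda k$. Split each symbol into $d$ layers over $\F$ and one last layer over $\K_2$. Give each layer a $[k+s,k]$ RS base code with geometric $Z$, using the same code for the first $d$ layers.

If $m=b$, call the first layer \emph{unsent} and the others \emph{sent}. Otherwise reverse these roles. In both cases the unsent layers occupy $b$ sub-symbols of each disk.

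Parity disk $u\in[r]$ stores the $u$-th parity of every layer. The remaining $s-r$ parities of the unsent layers have $(s-r)b=r(\alpha-b)$ coordinates over $\F_q$. Add these, one to each, to the $r(\alpha-b)$ stored parity coordinates of the sent layers. The initial code is MDS by the piggybacking principle.

To convert, download the sent layers of the data disks and all of the parity disks. This is $R(\alpha)$ sub-symbols per codeword. The coordinator computes the parities of the sent layers and subtracts them to recover the piggybacks. It now knows all $s$ parities of every layer, and hence their syndromes. Identify the first $d$ layers $\F$-linearly with one layer over $\K_1$, and merge it by Lemma~\ref{lem:merge}(a) for $\F\subseteq\K_1$. Merge the last layer by the same lemma over $\K_2$. Both final layers are MDS, so the final code is MDS.
\end{IEEEproof}

\begin{cor}\label{cor:field}
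Let $r<s\le k-2$, and let $\alpha^*$ be the least sub-packetization of a bandwidth-optimal conversion over $\F_q$. Let $A$ be the least multiple of $s/\gcd(r,s)$ such that
\[
A\ge\max\Big\{\frac{s}{\min\{r,s-r\}}\log_q\Big(\frac k2+1\Big),\ \log_q(\lambda k+1)\Big\}.
\]
Then $A\le\alpha^*\le6A$. For fixed $q,r,s,\lambda$ and $k\to\infty$,
\[
\alpha^*=\frac{s}{\min\{r,s-r\}}\log_qk+O(1).
\]
\end{cor}
\begin{IEEEproof}
The lower bounds follow from Theorems~\ref{thm:lower} and~\ref{thm:necessary}. For $\alpha=6A$, we have $q^m\ge(k/2+1)^6\ge2k$ and $q^{\alpha/4}\ge(\lambda k+1)^{3/2}>2\lambda k$, since $\lambda k\ge8$. So Theorem~\ref{thm:sufficient} applies. It also applies as soon as $q^m>2\lambda k$, which gives the asymptotic formula.
\end{IEEEproof}

\begin{note}[Field size optimality]
Let $k\ge s+2$ and $\alpha=s/\gcd(r,s)$, and suppose that $r\mid s$ or $(s-r)\mid s$. Then $m=1$, and Theorem~\ref{thm:necessary} requires $q>\max\{k/2,(\lambda k)^{1/\alpha}\}$. Theorem~\ref{thm:rs} works for every prime power $q>\max\{2k,(2\lambda k)^{1/\alpha}\}$. Its field size is therefore optimal up to an absolute constant factor, for all $\lambda$.
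\end{note}

\section{Conclusion}\label{sec:concl}

The minimum bandwidth cost of merging MDS codewords at sub-packetization $\alpha$ is $B(\alpha)$. Interleaved RS codes attain it with no advance knowledge of the final parameters, and so do all linear MDS codes over large fields. This determines the minimum sub-packetization of bandwidth-optimal codes, for one or several values of $s$, without assumptions on the downloads.

Over small fields our answer is exact only up to a factor of six, and it excludes $k=s+1$. We also leave open the other question raised in~\cite{RKSVK}: whether, for all parameters and over small fields, each new symbol of an access-optimal code can be computed from one symbol of each initial codeword.

\begin{thebibliography}{99}
\bibitem{heart} S.~Kadekodi, K.~V. Rashmi, and G.~R. Ganger, ``Cluster storage systems gotta have HeART: Improving storage efficiency by exploiting disk-reliability heterogeneity,'' in \emph{Proc. USENIX FAST}, 2019.
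\bibitem{MR22} F.~Maturana and K.~V. Rashmi, ``Convertible codes: Enabling efficient conversion of coded data in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{CMR} S.~Chopra, F.~Maturana, and K.~V. Rashmi, ``On low field size constructions of access-optimal convertible codes,'' arXiv:2405.09010, 2024.
\bibitem{Kong} X.~Kong, ``Locally repairable convertible codes with optimal access costs,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.
\bibitem{GCT} S.~Ge, H.~Cai, and X.~Tang, ``MDS generalized convertible code,'' arXiv:2407.14304, 2024.
\bibitem{SFG} H.~Shi, W.~Fang, and Y.~Gao, ``Bounds and optimal constructions of generalized merge-convertible codes for code conversion into LRCs,'' arXiv:2504.09580, 2025.
\bibitem{RKSVK} V.~Ramkumar, X.~Kong, G.~Y. Sai, M.~Vajha, and M.~N. Krishnan, ``On MDS convertible codes in the merge regime,'' arXiv:2508.06219, 2025.
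\bibitem{MR23} F.~Maturana and K.~V. Rashmi, ``Bandwidth cost of code conversions in distributed storage: Fundamental limits and optimal constructions,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023; arXiv:2008.12707.
\bibitem{RSR} K.~V. Rashmi, N.~B. Shah, and K.~Ramchandran, ``A piggybacking design framework for read- and download-efficient distributed storage codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{YCLT} Y.~Yang, H.~Cai, X.~Lei, and X.~Tang, ``Convertible codes: MSR-to-MSR conversion with optimal access and bandwidth,'' arXiv:2606.28729, 2026.
\bibitem{GCT26} S.~Ge, H.~Cai, and X.~Tang, ``Entropy/length profile bounds for the conversion of (non)linear codes in the merge regime,'' arXiv:2610.15252, 2026.
\bibitem{SCR} S.~Singhvi, S.~Chopra, and K.~V. Rashmi, ``Tight lower bounds on the bandwidth cost of MDS convertible codes in the split regime,'' arXiv:2511.12279, 2025.
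\bibitem{WH} L.~Wang and S.~Hu, ``Optimal conversion bandwidth for MDS convertible codes in the split regime with $r^F<k^F<r^I$,'' arXiv:2610.08349, 2026.
\bibitem{GW} V.~Guruswami and M.~Wootters, ``Repairing Reed--Solomon codes,'' arXiv:1509.04764, 2015.
\bibitem{TYB} I.~Tamo, M.~Ye, and A.~Barg, ``Error correction based on partial information,'' arXiv:1701.06969, 2017.
\bibitem{Roth} R.~M. Roth, \emph{Introduction to Coding Theory}. Cambridge Univ. Press, 2006.
\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
\bibitem{HLKB} W.~Huang, M.~Langberg, J.~Kliewer, and J.~Bruck, ``Communication efficient secret sharing,'' arXiv:1505.07515, 2015.
\bibitem{BE} R.~Bitar and S.~El Rouayheb, ``Staircase codes for secret sharing with optimal communication and read overheads,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{Rado} R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, pp.~83--89, 1942.
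\end{thebibliography}
\end{document}
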